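# ON THE SMOOTHNESS OF THE CILIBERTO–HULEK SCROLLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset{\bf P}^{r-1}$, $r\ge 7$, be a linearly normal abelian surface of Picard number one, and let $\epsilon\in A$ have order two. Ciliberto and Hulek proved that the lines joining $x$ to $x+\epsilon$ sweep out a smooth threefold, except when $r=8$ and translation by $\epsilon$ preserves the hyperplane bundle. We give a short proof, based on Riemann–Roch, Serre duality and the elementary properties of stable sheaves. The point is that a finite scheme invariant under translation by $\epsilon$, if it imposes dependent conditions on the hyperplane bundle, does so on the translated bundle as well. The same argument yields smooth $n$-dimensional scrolls of irregularity $2$ in ${\bf P}^{2n}$ for every $n\ge 3$.

## 0. Introduction.

An elliptic normal quintic and a point $\epsilon$ of order two on it determine a smooth surface in ${\bf P}^4$, ruled by the chords $\langle x,x+\epsilon\rangle$. In [CH1] Ciliberto and Hulek studied the analogous threefold

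$$Y=\bigcup_{x\in A}\langle x,x+\epsilon\rangle\subset{\bf P}^{r-1},$$

where $A$ is a complex abelian surface embedded by the complete linear system of a line bundle $\mathcal L$ of type $(d_1,d_2)$, and $r=d_1d_2$. There is a natural map $\phi:X\to Y$ from a ${\bf P}^1$-bundle $X$ over $\overline A=A/\langle\epsilon\rangle$. Let $t_x$ be translation by $x$, and let $K(\mathcal L)$ be the group of points $x$ with $t_x^*\mathcal L\simeq\mathcal L$. Their main result ([CH1], theorems (3.3), (4.1), (5.1) and (6.1)) is the following.

**Theorem.** *Assume that $NS(A)\simeq{\bf Z}$ and $r\ge7$.*

*(i) If $r\ne8$ or $\epsilon\notin K(\mathcal L)$, then $\phi$ is an embedding. Hence $Y$ is a smooth threefold of irregularity $2$.*

*(ii) If $r=8$ and $\epsilon\in K(\mathcal L)$, then $Y$ is singular. The bundle $X$ has two disjoint sections, neither of which is embedded by $\phi$, and $\phi$ embeds their complement.*

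For $r=7,8$ the hypothesis in [CH1] is $End(A)\simeq{\bf Z}$, which implies the one above.

The original proof uses Reider's method [R] to exclude quadrisecant planes to $A$. This works for $r\ge10$ and for type $(1,9)$. The types $(1,7)$, $(1,8)$ and $(3,3)$ each need a separate study of the possible singular locus of $Y$. The tools include a pencil of abelian surfaces on $X$, the double point formula, the Heisenberg group, Castelnuovo's bound and an argument of Scorza on secant varieties. The smoothness criterion in the sequel [CH2, §2] also requires the absence of quadrisecant planes. We know of no other proof.

Here we do not try to exclude all quadrisecant planes. The only schemes $Z\subset A$ of length four which matter are those invariant under $t_\epsilon$. If such a scheme imposes dependent conditions on $\mathcal L$, it does so on $t_\epsilon^*\mathcal L$ too. When these bundles are distinct we thus have two extension classes, and Reider's rank two sheaf can be replaced by one of rank three, with $c_1^2=2r$ and $c_2=4$. Bogomolov's inequality $c_1^2\le 3c_2$ for this sheaf reads $r\le6$. This settles all $r\ge 7$ and all types at once. When the two bundles coincide, $\mathcal L$ descends, and we use the same estimate on $\overline A$.

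The idea of extending a sheaf by several distinct line bundles of degree zero, and bounding their number by Bogomolov's inequality, is found in work of Yoshioka. For a primitive polarization our proposition (1.2) is a case of an inequality in [Y, §3.1, proof of proposition 3.2]. For a single line bundle it recovers the bounds on higher order very ampleness in [BS] and [AM]. What we add is a version covering several bundles in any ample class, and its application to invariant subschemes. We prove the proposition in full, and use no result of [CH1] or [CH2].

In §1 we prove this estimate and in §2 we recall the construction of $X$. The theorem is proved in §3 for $\epsilon\notin K(\mathcal L)$ and in §4 for $\epsilon\in K(\mathcal L)$. In §5, which is not needed for the theorem, we apply the argument to larger subgroups and answer a question from [CH2]. We work over ${\bf C}$, and [LB] is our reference for abelian varieties.

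## 1. Some extensions on abelian surfaces.

Let $S$ be an abelian surface with $NS(S)={\bf Z}h$, where $h$ is ample. The number $h^2$ is even. For a non-zero torsion free sheaf $\mathcal F$ write $c_1(\mathcal F)=\deg(\mathcal F)\,h$, and call $\deg(\mathcal F)/\mathrm{rk}(\mathcal F)$ its slope. The sheaf is *stable* if all its non-zero subsheaves of smaller rank have smaller slope.

We use three standard facts (see [HL, chapter 1]). A stable sheaf has only scalar endomorphisms. Its double dual is a stable vector bundle. Every torsion free sheaf has a filtration whose successive quotients are torsion free and stable, with non-increasing slopes; this is a refinement of the Harder–Narasimhan filtration.

On an abelian surface, Bogomolov's inequality has the following well known proof (cf. [M]).

**Lemma 1.1.** *If $\mathcal Q$ is a stable sheaf of rank $\rho$ on $S$, then*

$$c_2(\mathcal Q)\ge\frac{\rho-1}{2\rho}\,c_1(\mathcal Q)^2.$$

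*Proof.* Passing to the double dual preserves $c_1$ and does not increase $c_2$, so we may assume that $\mathcal Q$ is locally free. The bundle $\mathcal End_0(\mathcal Q)$ of traceless endomorphisms is self-dual and has no non-zero sections. Since $K_S$ is trivial, its $H^2$ vanishes too. By Riemann–Roch,

$$0\ge\chi(\mathcal End_0(\mathcal Q))=(\rho-1)c_1(\mathcal Q)^2-2\rho\,c_2(\mathcal Q).\qquad\diamondsuit$$

**Proposition 1.2.** *Let $\mathcal L_1,\dots,\mathcal L_k$ be pairwise non-isomorphic line bundles of class $mh$, where $k,m\ge1$, and set $r=\frac12m^2h^2$. Let $Z\subset S$ be a finite subscheme of length $\ell$ such that $H^1(\mathcal L_i\otimes\mathcal I_Z)\ne0$ for every $i$. Then at least one of the following holds:*

*(a) $kr\le(k+1)\ell$;*

*(b) $m\ge2$ and $\ell\ge(m-1)h^2$, the last inequality being strict if $k\ge2$.*

*Proof.* The line bundles $\mathcal P_i=\mathcal L_1\otimes\mathcal L_i^{-1}$ have degree zero and are pairwise non-isomorphic. Hence $Hom(\mathcal P_j,\mathcal P_i)=0$ for $j\ne i$. By Serre duality we can choose non-zero classes

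$$e_i\in Ext^1(\mathcal L_1\otimes\mathcal I_Z,\mathcal P_i)\simeq H^1(\mathcal L_i\otimes\mathcal I_Z)^*.$$

Together they define an extension

$$0\to\mathcal P_1\oplus\dots\oplus\mathcal P_k\to\mathcal F\to\mathcal L_1\otimes\mathcal I_Z\to0.$$

The sheaf $\mathcal F$ is torsion free of rank $k+1$, with $c_1(\mathcal F)=mh$ and $c_2(\mathcal F)=\ell$. Let $\mathcal Q_1,\dots,\mathcal Q_s$ be the stable quotients of a filtration of $\mathcal F$ as above. Thus $\mathcal Q_s$ has the smallest slope, and there is a surjection $q:\mathcal F\to\mathcal Q_s$.

We claim that $\deg\mathcal Q_s>0$. Suppose not. By stability $Hom(\mathcal L_1\otimes\mathcal I_Z,\mathcal Q_s)=0$, so $q$ is non-zero, and therefore injective, on some $\mathcal P_i$. Since $\mathcal P_i$ has slope zero, stability forces $\mathcal Q_s$ to have rank one. The non-zero map of line bundles $\mathcal P_i\to\mathcal Q_s\subset\mathcal Q_s^{**}$ vanishes on a divisor of degree at most zero, that is, nowhere. Hence $q$ identifies $\mathcal P_i$ with $\mathcal Q_s$, and it vanishes on $\mathcal P_j$ for $j\ne i$. So the projection $\bigoplus_j\mathcal P_j\to\mathcal P_i$ extends to $\mathcal F$. This means that $e_i=0$, a contradiction.

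It follows that all the integers $a_j=\deg\mathcal Q_j$ are positive. Their sum is $m$. By lemma (1.1) we have $c_2(\mathcal Q_j)\ge0$, and equality is possible only in rank one.

If $s=1$, then $\mathcal F$ is stable and lemma (1.1) gives (a). If $s\ge2$, then $m\ge2$ and

$$\ell=\sum_jc_2(\mathcal Q_j)+h^2\sum_{i<j}a_ia_j\ \ge\ a_1(m-a_1)h^2\ \ge\ (m-1)h^2.$$

Equality throughout requires $s=2$ and $c_2(\mathcal Q_1)=c_2(\mathcal Q_2)=0$. In that case $\mathcal F$ has rank two, so $k=1$. This gives (b). $\diamondsuit$

**Corollary 1.3.** *Let $\mathcal L$, $\mathcal L'$ be non-isomorphic ample line bundles on $S$ of the same class, with $h^0(\mathcal L)=r$. Let $Z\subset S$ have length $\ell$.*

*(i) If $\ell=2$ and $r\ge5$, then $H^1(\mathcal L\otimes\mathcal I_Z)=0$.*

*(ii) If $\ell=2$ and $r\ge4$, or if $\ell=4$ and $r\ge7$, then at least one of $H^1(\mathcal L\otimes\mathcal I_Z)$ and $H^1(\mathcal L'\otimes\mathcal I_Z)$ vanishes.*

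*Proof.* Otherwise proposition (1.2) applies, with $(k,\ell)=(1,2)$, $(2,2)$ or $(2,4)$. Alternative (a) gives respectively $r\le4$, $r\le3$ or $r\le6$, against the hypothesis.

In alternative (b), the positive even number $(m-1)h^2$ is respectively at most $2$, less than $2$, or less than $4$. The second case is impossible. The other two give $m=h^2=2$, so $r=4$, again against the hypothesis. $\diamondsuit$

## 2. Scrolls related to abelian surfaces.

From now on $A\subset{\bf P}^{r-1}$ is an abelian surface with $NS(A)\simeq{\bf Z}$, embedded by the complete linear system of $\mathcal L$. We recall the construction of [CH1] and [CH2].

Let $G\subset A$ be a subgroup of order $k\ge 2$; for the main theorem, $G=\{0,\epsilon\}$. Let $\pi:A\to\overline A=A/G$ be the quotient map. Since $\pi$ is an isogeny, $NS(\overline A)\simeq{\bf Z}$. Set

$$\mathcal E=\pi_*\mathcal L,\qquad p:X={\bf P}(\mathcal E)\to\overline A,$$

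where ${\bf P}(\mathcal E)$ parametrizes one-dimensional quotients. Then $H^0(\mathcal O_X(1))=H^0(\mathcal E)=H^0(\mathcal L)$, so $\mathcal O_X(1)$ defines a rational map $\phi$ from $X$ to ${\bf P}^{r-1}$.

The fibre of $\mathcal E$ at $\pi(x)$ is the direct sum of the fibres of $\mathcal L$ at the points of $x+G$. Suppose that every such orbit is linearly independent in ${\bf P}^{r-1}$, which is automatic for $k=2$. Then $\mathcal E$ is globally generated, and $\phi$ is a morphism sending $p^{-1}(\pi(x))$ isomorphically onto the span of $x+G$. Its image is the scroll

$$Y=\bigcup_{x\in A}\langle x+G\rangle.$$

We say that $\phi$ *separates* a subscheme $\xi\subset X$ of length two if $H^0(\mathcal O_X(1))\to H^0(\mathcal O_\xi(1))$ is onto. It is an embedding exactly when it separates all such subschemes. The next lemma is the criterion of [CH2, §2], with the hypothesis restricted to invariant subschemes.

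**Lemma 2.1.** *Assume that $H^1(\mathcal L\otimes\mathcal I_Z)=0$ whenever $Z=\pi^{-1}(W)$ with $W\subset\overline A$ of length two. Then $\phi$ is an embedding with image $Y$.*

*Proof.* Let $\xi\subset X$ have length two. Choose $W$ of length two such that $\xi$ lies in $X_W=p^{-1}(W)\simeq W\times{\bf P}^{k-1}$. The restriction map

$$H^0(\mathcal O_X(1))\to H^0(\mathcal O_{X_W}(1))=H^0(\mathcal E_{|W})$$

is the map $H^0(\mathcal L)\to H^0(\mathcal L_{|Z})$, which is onto by assumption. Since $\mathcal O(1)$ is very ample on $W\times{\bf P}^{k-1}$, it follows that $\phi$ separates $\xi$. Every orbit lies in some $Z$ as above and is therefore linearly independent, so the image is $Y$. $\diamondsuit$

## 3. The case $\epsilon\notin K(\mathcal L)$.

In this section and the next, $G=\{0,\epsilon\}$.

**Theorem 3.1.** *If $r\ge7$ and $\epsilon\notin K(\mathcal L)$, then $\phi$ is an embedding.*

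*Proof.* Let $Z=\pi^{-1}(W)$ be as in lemma (2.1). It has length four and is invariant under $t_\epsilon$. Pulling back by $t_\epsilon$ gives

$$H^1(\mathcal L\otimes\mathcal I_Z)\simeq H^1(t_\epsilon^*\mathcal L\otimes\mathcal I_Z).$$

The bundles $\mathcal L$ and $t_\epsilon^*\mathcal L$ have the same class and are not isomorphic. By corollary (1.3, ii) one of the two groups vanishes. Hence both do, and lemma (2.1) applies. $\diamondsuit$

**Remark 3.2.** The group $K(\mathcal L)$ has order $r^2$, so $\epsilon\notin K(\mathcal L)$ whenever $r$ is odd. In particular theorem (3.1) covers type $(3,3)$, and for $r=7$ it gives the irregular threefold in ${\bf P}^6$ discovered in [CH1].

## 4. The case $\epsilon\in K(\mathcal L)$.

Suppose that $\epsilon\in K(\mathcal L)$. An isomorphism $t_\epsilon^*\mathcal L\simeq\mathcal L$ can be rescaled to an involution, so $\mathcal L\simeq\pi^*\mathcal M^+$ for a line bundle $\mathcal M^+$ on $\overline A$. We have $\pi_*\mathcal O_A=\mathcal O_{\overline A}\oplus\eta$, where $\eta\in Pic^0(\overline A)$ has order two. By the projection formula,

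$$\mathcal E=\mathcal M^+\oplus\mathcal M^-,\qquad\mathcal M^-=\mathcal M^+\otimes\eta.$$

The bundles $\mathcal M^\pm$ are ample, non-isomorphic and of the same class, with $h^0(\mathcal M^\pm)=r/2$. They are globally generated, because $\mathcal E$ is. Since $r$ is even, the cases to consider are $r\ge10$ and $r=8$.

**Theorem 4.1.** *If $r\ge10$ and $\epsilon\in K(\mathcal L)$, then $\phi$ is an embedding.*

*Proof.* For $Z=\pi^{-1}(W)$ as in lemma (2.1), we have

$$H^1(\mathcal L\otimes\mathcal I_Z)=H^1(\mathcal M^+\otimes\mathcal I_W)\oplus H^1(\mathcal M^-\otimes\mathcal I_W).$$

Both summands vanish by corollary (1.3, i) on $\overline A$, since $r/2\ge5$. $\diamondsuit$

Let $\overline A^\pm\subset X$ be the disjoint sections given by the quotients $\mathcal E\to\mathcal M^\pm$, and let $U$ be the complement of their union. The natural map $p^*\mathcal M^\pm\to\mathcal O_X(1)$ vanishes exactly along $\overline A^\mp$, so it is an isomorphism on $U$.

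**Theorem 4.2.** *If $r=8$ and $\epsilon\in K(\mathcal L)$, then $\phi$ embeds $U$, but it embeds neither $\overline A^+$ nor $\overline A^-$. The threefold $Y$ is not normal, and in particular it is singular.*

*Proof.* Let ${\bf P}^\pm\subset{\bf P}^7$ be the $3$-space defined by the linear forms in $H^0(\mathcal M^\mp)$. Since $\mathcal M^\mp$ has no base points, $\phi^{-1}({\bf P}^\pm)=\overline A^\pm$. Therefore

$$\phi:U\to{\bf P}^7\setminus({\bf P}^+\cup{\bf P}^-)$$

is proper. To see that it is a closed embedding, it suffices to separate each $\xi\subset U$ of length two.

This is clear if $\xi$ lies in a fibre of $p$. Otherwise $p$ maps $\xi$ isomorphically onto a subscheme $W\subset\overline A$. By corollary (1.3, ii) on $\overline A$, the map $H^0(\mathcal M^\pm)\to H^0(\mathcal M^\pm_{|W})$ is onto for at least one sign. As $\mathcal O_X(1)\simeq p^*\mathcal M^\pm$ on $U$, the sections coming from that summand already separate $\xi$.

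On $\overline A^\pm$ the map $\phi$ is the morphism to ${\bf P}^3$ defined by $\mathcal M^\pm$. It is finite because $\mathcal M^\pm$ is ample. It is not an embedding, because smooth surfaces in ${\bf P}^3$ are regular. Thus $\phi:X\to Y$ is finite and birational but not an isomorphism, so $Y$ is not normal. $\diamondsuit$

Theorems (3.1), (4.1) and (4.2) prove the theorem of the introduction. The assertion on the irregularity holds because $X$ is a ${\bf P}^1$-bundle over an abelian surface.

## 5. The case of larger subgroups.

Let $G$ again have any order $k\ge2$.

**Theorem 5.1.** *Assume that the class of $\mathcal L$ generates $NS(A)$, that $G\cap K(\mathcal L)=0$ and that $r\ge2k+3$. Then $\phi$ is an embedding.*

*Proof.* Let $Z=\pi^{-1}(W)$ be as in lemma (2.1). It is $G$-invariant and has length $2k$. If $H^1(\mathcal L\otimes\mathcal I_Z)\ne0$, then the same holds for the $k$ pairwise non-isomorphic bundles $t_g^*\mathcal L$, $g\in G$. Proposition (1.2) with $m=1$ gives $kr\le2k(k+1)$, that is $r\le2k+2$, a contradiction. $\diamondsuit$

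**Corollary 5.2.** *For every $n\ge3$ there is a smooth $n$-dimensional scroll of irregularity $2$ in ${\bf P}^{2n}$.*

*Proof.* Put $k=n-1$ and $r=2k+3$, and take $(A,\mathcal L)$ of type $(1,r)$ with $NS(A)\simeq{\bf Z}$. The bundle $\mathcal L$ is very ample by corollary (1.3, i). Let $G$ be cyclic of order $k$. Since $K(\mathcal L)\simeq{\bf Z}_r^2$, the group $G\cap K(\mathcal L)$ is annihilated by $\gcd(k,r)$, which divides $3$. So it is trivial if $3\nmid k$.

If $3\mid k$, choose $G$ so that its subgroup of order three is not in $K(\mathcal L)$. This is possible because the $3$-torsion subgroup ${\bf Z}_3^4$ of $A$ is not contained in $K(\mathcal L)$. Now apply theorem (5.1). $\diamondsuit$

**Remark 5.3.** At the end of [CH2], Ciliberto and Hulek ask whether a general abelian surface in ${\bf P}^{2n}$ and a cyclic subgroup of order $k=n-1$ give a smooth scroll. (The degree printed there as $4n$ should be $4n+2$, as in their example of degree $18$ in ${\bf P}^8$.) For type $(1,2n+1)$ and $NS(A)\simeq{\bf Z}$, the map $\phi$ is an embedding if and only if $G\cap K(\mathcal L)=0$.

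Sufficiency is theorem (5.1). Conversely, if $G\cap K(\mathcal L)\ne0$, this group has order three and $\mathcal L$ descends to the quotient by it. As in §4, the bundle $\mathcal E$ splits, now into three summands of rank $k/3$, each with $h^0=2k/3+1$. If $\phi$ were an embedding, any summand would give a smooth irregular variety of dimension $k/3+1$ in ${\bf P}^{2k/3}$. This contradicts Barth's theorem [B] that a smooth variety $V\subset{\bf P}^N$ with $2\dim V>N$ is regular.
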